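\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{{\rm H}}
\newcommand{\Hb}{\overline{\rm H}}
\newcommand{\hh}{{\rm h}}
\newcommand{\ho}{\mathring{\rm h}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\E}{\mathbb E}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}

\title{Minkowski Inequalities via Two-Point Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Minkowski inequality for the signed total mean curvature of an arbitrary closed surface in $\R^3$. No convexity of any kind is assumed, and the error is an explicit multiple of the Willmore deficit. As a consequence, the nearly umbilical estimate of De Lellis and M\"uller holds for every closed connected surface with the constant $7$, while no constant smaller than $3$ is admissible. The proof expresses the deficit of the inequality as an integral of squares over pairs of points of the surface. It uses no flow, no hull and no conformal parametrisation.
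\end{abstract}

\maketitle

\noindent\textsc{MSC (2020): 53A05, 53C24, 53C65, 49Q10.}

\section{Introduction and statements of the main results}

Let $\Sigma\subset\R^3$ be a closed surface, and let $\HH$ be the sum of its principal curvatures. If $\Sigma$ bounds a convex body, Minkowski's inequality~\cite{Min} reads
\begin{equation}\label{eq:mink}
\Big(\int_\Sigma \HH\dd\sigma\Big)^2\,\geq\,16\pi\,|\Sigma|\,.
\end{equation}
Guan and Li~\cite{GL} proved it for starshaped mean-convex domains, and Huisken for outward minimising ones. Agostiniani, Fogagnolo and Mazzieri~\cite{AFM} obtained a version for all smooth domains in all dimensions, with $|\HH|$ in place of $\HH$ and the area of the outward minimising hull in place of $|\Sigma|$. In $\R^3$ the hull has recently been removed by Fogagnolo and Mazzieri~\cite{FM} and by Li and Li~\cite{LL}. In particular, \eqref{eq:mink} is now known for every embedded mean-convex surface.

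When $\HH$ changes sign, \eqref{eq:mink} is false~\cite{DHMT}, even for surfaces close to a round sphere~\cite{CEK}. The size of this failure governs a rigidity problem. Let $g$ and $\hh$ be the first and second fundamental forms, and set
\[
\Hb=\fint_\Sigma\HH\dd\sigma\,,\qquad \ho=\hh-\frac{\HH}{2}\,g\,.
\]
De Lellis and M\"uller~\cite{DLM} proved that there is a universal constant $C$ such that
\begin{equation}\label{eq:dlm}
\int_\Sigma\Big|\hh-\frac{\Hb}{2}\,g\Big|^2\dd\sigma\,\leq\,C\int_\Sigma|\ho|^2\dd\sigma
\end{equation}
for every closed connected surface. For topological spheres, \eqref{eq:dlm} with $C=2$ is equivalent to~\eqref{eq:mink}. This gives $C=2$ for convex surfaces~\cite{Per}, for outward minimising ones~\cite[Section 6]{AFM} and, by~\cite{FM,LL}, for mean-convex ones. For general surfaces, the argument of~\cite{DLM} and the higher codimensional one of Lamm and Sch\"atzle~\cite{LS} leave $C$ unspecified, and we are not aware of any admissible value in the literature. Related estimates for the total mean curvature of surfaces with small Willmore deficit can be found in~\cite{KS,SW}.

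\medskip

Our main result is an explicit form of~\eqref{eq:mink} that holds with no assumption on the sign of $\HH$, on the genus or on the size of the curvature.

\begin{theorem}[Minkowski Inequality for Arbitrary Surfaces]\label{thm:main}
Let $\Sigma$ be a smooth closed connected oriented surface immersed in $\R^3$. Then
\begin{equation}\label{eq:main}
\frac{1}{|\Sigma|}\Big(\int_\Sigma\HH\dd\sigma\Big)^2\,\geq\,16\pi-5\,\Big(\int_\Sigma\HH^2\dd\sigma-16\pi\Big)\,.
\end{equation}
Equivalently,
\begin{equation}\label{eq:var}
\int_\Sigma(\HH-\Hb)^2\dd\sigma\,\leq\,6\,\Big(\int_\Sigma\HH^2\dd\sigma-16\pi\Big)\,.
\end{equation}
Equality holds if and only if $\Sigma$ is a round sphere.
\end{theorem}

For embedded surfaces we compute the difference between the two sides of~\eqref{eq:var} exactly. This is the Deficit Identity of Theorem~\ref{thm:identity}, from which Theorem~\ref{thm:main} follows. The Gauss--Bonnet formula then gives explicit constants in both of the usual formulations of the De Lellis--M\"uller estimate.

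\begin{theorem}[Explicit Nearly Umbilical Estimates]\label{thm:umb}
Let $\Sigma$ be as in Theorem~\ref{thm:main}. Then
\begin{equation}\label{eq:seven}
\int_\Sigma\Big|\hh-\frac{\Hb}{2}\,g\Big|^2\dd\sigma\,\leq\,7\int_\Sigma|\ho|^2\dd\sigma\,.
\end{equation}
If moreover $|\Sigma|=4\pi$ and the normal is chosen so that $\Hb\geq0$, then
\begin{equation}\label{eq:twelve}
\int_\Sigma|\hh-g|^2\dd\sigma\,\leq\,12\int_\Sigma|\ho|^2\dd\sigma\,.
\end{equation}
\end{theorem}

A classical degeneration shows how much room is left in these constants.

\begin{proposition}[Lower Bounds for the Constants]\label{prop:lower}
Even among embedded spheres, the constants $5$, $7$ and $12$ in~\eqref{eq:main}, \eqref{eq:seven} and~\eqref{eq:twelve} cannot be replaced by numbers smaller than $1$, $3$ and $4$, respectively.
\end{proposition}

These results fall short of two natural goals. First, we do not determine the optimal constant in~\eqref{eq:dlm}; we only place it in $[3,7]$. Second, the main question left by~\cite{AFM}, namely whether Minkowski's inequality holds for all mean-convex domains of $\R^n$ with $n\geq4$, is not settled here. What is new is the Deficit Identity, the explicit constants it gives, and the elementary proof of~\eqref{eq:dlm} that results.

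\subsection{Summary}
Section~\ref{sec:method} compares the method with the earlier ones. Section~\ref{sec:prep} fixes the notation, and Section~\ref{sec:ident} proves three integral identities. In Section~\ref{sec:proof} we combine them into the Deficit Identity and deduce Theorem~\ref{thm:main}. Theorem~\ref{thm:umb} and Proposition~\ref{prop:lower} are proved in Section~\ref{sec:umb}.

\section{Hulls Versus Two-Point Identities}\label{sec:method}

\subsection{Hulls and conformal parametrisations}
The arguments of~\cite{AFM,FM} replace a domain by a hull, whose mean curvature is carried by the set where it touches the original boundary. There $\HH\geq0$. This explains why they estimate $\int|\HH|$, and why they do not by themselves control the cancellations in $\int\HH$. The proof in~\cite{DLM} does handle a mean curvature of changing sign. It does so by constructing a conformal parametrisation with uniformly bounded conformal factor, building on~\cite{MS}, and its constant depends on that construction.

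\subsection{Pairs of points}
We compare $\HH(x)$ with the mean curvature $f(x,y)$ of the sphere that is tangent to $\Sigma$ at $x$ and passes through a second point $y\in\Sigma$. Three identities hold for each fixed $y$:
\begin{itemize}
\item the $L^2$ distance between $\HH$ and $f(\cdot,y)$ is determined by the Willmore deficit;
\item the integral of $f(x,y)f(y,x)$ in $x$ equals $16\pi$;
\item a third identity, linear in $\HH$ and $f$, involves the angle between the two spheres associated with $(x,y)$ and $(y,x)$.
\end{itemize}
Multiplying the third one by $\HH(y)+\Hb$ and averaging all three over $y$ produces the product $\HH(x)\HH(y)$, and hence the square of the signed total mean curvature. A suitable linear combination is pointwise nonnegative.

The ingredients have well known sources. The first identity is Simon's monotonicity formula~\cite{Sim}. The second is a weighted form of Gauss' solid angle formula, in the tradition of the chord integrals of Banchoff and Pohl~\cite{BP}. The function $f$ is, up to normalisation, the two-point function of Andrews' noncollapsing theorem~\cite{And}. Integrals over pairs of boundary points, weighted by the angles of the chord, were recently used by Chen, Ghomi and Wang~\cite{CGW} to prove a sharp inequality for hypersurfaces of constant mean curvature. Here they are used to control the oscillation of a nonconstant one.

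\subsection{Further directions}
We expect the lower bounds in Proposition~\ref{prop:lower} to be the optimal constants. This would follow from the inequality
\[
\int_\Sigma\HH^2\dd\sigma+\frac1{|\Sigma|}\Big(\int_\Sigma\HH\dd\sigma\Big)^2\,\geq\,32\pi\,,
\]
which we have not been able to prove. It is an equality for a round sphere, and also in the limit of the family constructed in Section~\ref{sec:umb}.

\section{Preparatory material}\label{sec:prep}

\subsection{Conventions and classical facts}
We denote by $\nu$ the unit normal and set $\hh(v,w)=\ip{{\rm D}_v\nu}{w}$. Thus the unit sphere with its outward normal has $\HH=2$. If $S\subset\Sigma$ is compact with smooth boundary and outward conormal $\eta$, and $X$ is a smooth vector field defined near $S$, then
\begin{equation}\label{eq:fv}
\int_S\dive_\Sigma X\dd\sigma=\int_S\HH\,\ip{X}{\nu}\dd\sigma+\int_{\partial S}\ip{X}{\eta}\dd s\,.
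\end{equation}
The Gauss equation and the Gauss--Bonnet formula give
\begin{equation}\label{eq:gb}
2\int_\Sigma|\ho|^2\dd\sigma=\int_\Sigma\HH^2\dd\sigma-8\pi\chi(\Sigma)\,.
\end{equation}
We also use the Li--Yau inequality~\cite{LY}: a closed immersed surface with $\int_\Sigma\HH^2\dd\sigma<32\pi$ is embedded.

\subsection{The two-point functions}
From here to the end of Subsection~\ref{sub:deficit}, $\Sigma$ is connected and embedded, $\Omega$ is the bounded domain it encloses, and $\nu$ is the outward normal.

\begin{definition}\label{def:two}
For distinct $x,y\in\Sigma$, we set
\begin{align*}
f(x,y)&=\frac{4\,\ip{x-y}{\nu(x)}}{|x-y|^2}\,,\qquad e(x,y)=f(x,y)-\HH(x)\,,\\
t(x,y)&=\ip{\nu(x)}{\nu(y)}-\frac{2\,\ip{x-y}{\nu(x)}\,\ip{x-y}{\nu(y)}}{|x-y|^2}\,.
\end{align*}
\end{definition}

Since $\Sigma$ is smooth, compact and embedded, $|\ip{x-y}{\nu(x)}|\leq K|x-y|^2$ for some $K$. Hence $f$ and $e$ are bounded, and $t(x,y)\to1$ uniformly as $|x-y|\to0$. If $y\to x$ along a curve with unit tangent $v$ at $x$, then $f(x,y)\to2\hh(v,v)$.

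The function $t$ is symmetric. It is the inner product of $\nu(x)$ with the reflection of $\nu(y)$ across the plane $(x-y)^\perp$, and so
\begin{equation}\label{eq:t}
-1\leq t\leq1\,.
\end{equation}
On a round sphere, $e\equiv0$ and $t\equiv1$.

\section{Proof of the two-point identities}\label{sec:ident}

\begin{proposition}[Two-Point Identities]\label{prop:three}
For every $y\in\Sigma$,
\begin{align}
\int_\Sigma e(x,y)^2\dd\sigma(x)&=\int_\Sigma\HH^2\dd\sigma-16\pi\,,\label{eq:I1}\\
\int_\Sigma f(x,y)\,f(y,x)\dd\sigma(x)&=16\pi\,,\label{eq:I2}\\
\int_\Sigma\Big[f(y,x)+t(x,y)\big(f(x,y)-2\HH(x)\big)\Big]\dd\sigma(x)&=0\,.\label{eq:I3}
\end{align}
\end{proposition}

\begin{proof}
Fix $y$, and write $z=x-y$, $r=|z|$ and $\Sigma_\rho=\Sigma\setminus B_\rho(y)$. For small $\rho$, the boundary $\partial\Sigma_\rho$ is a smooth curve of length $2\pi\rho\,(1+o(1))$, and its outward conormal is $-z/\rho+o(1)$. All the integrands in the statement are bounded, so their integrals over $\Sigma_\rho$ converge to those over $\Sigma$ as $\rho\to0$.

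\smallskip

\emph{Proof of~\eqref{eq:I1}.} The field $X=z/r^2$ satisfies
\[
\dive_\Sigma X=\frac{2\ip{z}{\nu}^2}{r^4}=\frac{f(x,y)^2}{8}\,,\qquad \ip{X}{\nu}=\frac{f(x,y)}{4}\,,
\]
and its flux through $\partial\Sigma_\rho$ tends to $-2\pi$. By~\eqref{eq:fv},
\[
\int_\Sigma\big(2\HH(x)f(x,y)-f(x,y)^2\big)\dd\sigma(x)=16\pi\,,
\]
which is~\eqref{eq:I1}.

\smallskip

\emph{Proof of~\eqref{eq:I2}.} Consider the field
\[
Z=-\frac{\ip{z}{\nu(y)}}{r^4}\,z\,.
\]
It is the product of $z$ with a function homogeneous of degree $-3$ in $z$. Therefore it is divergence free in $\R^3\setminus\{y\}$. On $\Sigma$ we have $16\ip{Z}{\nu(x)}=f(x,y)f(y,x)$. The Divergence Theorem on $\Omega\setminus B_\rho(y)$ gives
\[
\int_{\Sigma_\rho}\ip{Z}{\nu}\dd\sigma=-\int_{\{\omega\in\mathbb S^2:\ y+\rho\omega\in\Omega\}}\ip{\omega}{\nu(y)}\dd\omega\,.
\]
As $\rho\to0$, the domain of integration on the right converges to the hemisphere $\{\ip{\omega}{\nu(y)}<0\}$. The right hand side thus tends to $\pi$.

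\smallskip

\emph{Proof of~\eqref{eq:I3}.} For $x\in\R^3\setminus\{y\}$, set
\[
\varphi=-\frac{4\ip{z}{\nu(y)}}{r^2}\,,\qquad N=\nu(y)+\frac{\varphi}{2}\,z\,.
\]
A direct computation gives
\[
|N|=1\,,\qquad {\rm D}\varphi=-\frac{4}{r^2}\,N\,,\qquad\ip{N}{z}=\frac{r^2}{4}\,\varphi\,.
\]
On $\Sigma$ we have $\varphi=f(y,x)$ and $\ip{N}{\nu(x)}=t(x,y)$. Consequently
\begin{align*}
\dive_\Sigma N&=\varphi-\frac{2}{r^2}\Big(\ip{N}{z}-\ip{N}{\nu(x)}\ip{\nu(x)}{z}\Big)\\
&=\frac12\,f(y,x)+\frac12\,t(x,y)\,f(x,y)\,.
\end{align*}
Since $N$ is bounded, its flux through $\partial\Sigma_\rho$ tends to zero. Then~\eqref{eq:fv} yields~\eqref{eq:I3}.
\end{proof}

\section{Proof of the Minkowski Inequality}\label{sec:proof}

\subsection{The Deficit Identity}\label{sub:deficit}
We denote by $\E$ the average over $\Sigma\times\Sigma$ with respect to $\sigma\otimes\sigma$, and we put $c=\Hb$. We split $\HH$ and $e$ into symmetric and antisymmetric parts:
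\begin{align*}
u&=\frac{\HH(x)+\HH(y)}2\,,& w&=\frac{\HH(x)-\HH(y)}2\,,\\
p&=\frac{e(x,y)+e(y,x)}2\,,& q&=\frac{e(x,y)-e(y,x)}2\,.
\end{align*}
Under the exchange of $x$ and $y$, the functions $u,p,t$ are even, while $w,q$ are odd. Every odd function has zero average. Moreover,
\begin{equation}\label{eq:fsplit}
f(x,y)=(u+p)+(w+q)\,,\qquad f(y,x)=(u+p)-(w+q)\,.
\end{equation}
Finally, we set
\[
\mathcal D=\frac1{|\Sigma|}\Big(\int_\Sigma\HH^2\dd\sigma-16\pi\Big)\,,\qquad \mathcal V=\fint_\Sigma(\HH-c)^2\dd\sigma\,.
\]

\begin{theorem}[Deficit Identity]\label{thm:identity}
For every smooth closed connected surface embedded in $\R^3$,
\begin{equation}\label{eq:deficit}
6\,\mathcal D-\mathcal V=\E\Big[\frac{1+t}2\,P+\frac{1-t}2\,Q\Big]\,,
\end{equation}
where
\begin{align*}
P&=\tfrac12\,(2p-u+c)^2+\tfrac23\,(3q+w)^2+\tfrac{17}6\,w^2\,,\\
Q&=2\,(p-u)^2+\tfrac12\,(u+c)^2+\tfrac32\,(2q+w)^2\,.
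\end{align*}
\end{theorem}

\begin{proof}
Since $\E[(\HH(x)-c)(\HH(y)-c)]=0$, we have
\begin{equation}\label{eq:a0}
\E[(u-c)^2]=\E[w^2]=\frac{\mathcal V}2\,,\qquad \E[u^2-w^2]=c^2\,.
\end{equation}
Averaging~\eqref{eq:I1} and~\eqref{eq:I2} over $y$, and using~\eqref{eq:fsplit}, we get
\begin{equation}\label{eq:a1}
\E[p^2+q^2]=\mathcal D\,,\qquad \E\big[(u+p)^2-(w+q)^2\big]=\frac{16\pi}{|\Sigma|}\,.
\end{equation}
The two right hand sides add up to $\fint_\Sigma\HH^2\dd\sigma=\mathcal V+c^2$. Adding the two identities and using the last one in~\eqref{eq:a0}, we find
\begin{equation}\label{eq:a2}
2\,\E[p^2+up-wq]=\mathcal V\,.
\end{equation}

By~\eqref{eq:fsplit} and $\HH(x)=u+w$, the integrand of~\eqref{eq:I3} equals
\[
\big[(1-t)u+(1+t)p\big]-\big[(1+t)w+(1-t)q\big]\,.
\]
The first bracket is even and the second is odd. We multiply~\eqref{eq:I3} by $\HH(y)+c=(u+c)-w$, average over $y$, and discard the odd terms. This gives
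\begin{equation}\label{eq:a3}
\E\Big[(u+c)\big((1-t)u+(1+t)p\big)+w\big((1+t)w+(1-t)q\big)\Big]=0\,.
\end{equation}

Now consider the function
\begin{align*}
L={}&6\,(p^2+q^2)-4\,(p^2+up-wq)+\tfrac12\,(u-c)^2+\tfrac32\,w^2\\
&+(u+c)\big((1-t)u+(1+t)p\big)+w\big((1+t)w+(1-t)q\big)\,.
\end{align*}
By~\eqref{eq:a0}--\eqref{eq:a3},
\[
\E[L]=6\,\mathcal D-2\,\mathcal V+\tfrac14\,\mathcal V+\tfrac34\,\mathcal V=6\,\mathcal D-\mathcal V\,.
\]
As a polynomial in $u,w,p,q,c,t$, the function $L$ is affine in $t$. Its values at $t=\pm1$ are
\begin{align*}
L|_{t=1}&=2p^2-2p\,(u-c)+\tfrac12\,(u-c)^2+6q^2+4wq+\tfrac72\,w^2=P\,,\\
L|_{t=-1}&=2p^2-4up+2u^2+2uc+\tfrac12\,(u-c)^2+6q^2+6wq+\tfrac32\,w^2=Q\,.
\end{align*}
Hence $L=\frac{1+t}2P+\frac{1-t}2Q$, and~\eqref{eq:deficit} follows.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
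The inequalities~\eqref{eq:main} and~\eqref{eq:var} are equivalent, because
\[
\int_\Sigma(\HH-\Hb)^2\dd\sigma=\int_\Sigma\HH^2\dd\sigma-\frac1{|\Sigma|}\Big(\int_\Sigma\HH\dd\sigma\Big)^2\,.
\]
Neither depends on the orientation. If $\int_\Sigma\HH^2\dd\sigma\geq32\pi$, the right hand side of~\eqref{eq:main} is negative, and the inequality is strict. Otherwise $\Sigma$ is embedded, by the Li--Yau inequality. In that case the right hand side of~\eqref{eq:deficit} is nonnegative by~\eqref{eq:t}, and this proves~\eqref{eq:var}.

Suppose that equality holds. Then $\Sigma$ is embedded, and the integrand in~\eqref{eq:deficit}, which is continuous off the diagonal, vanishes there. Near the diagonal we have $t>0$, so $P=0$ and in particular $w=0$. Thus $\HH$ is locally constant, hence constant. It follows that $\mathcal V=0$ and then $\mathcal D=0$.

By~\eqref{eq:I1}, $f(x,y)=\HH(x)$ for all $x\neq y$. Letting $y\to x$, we obtain $2\hh(v,v)=\HH(x)$ for every unit tangent vector $v$ at $x$. So $\Sigma$ is totally umbilical, and therefore a round sphere. Conversely, both sides of~\eqref{eq:var} vanish on round spheres.
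\end{proof}

\section{Nearly umbilical estimates for arbitrary surfaces}\label{sec:umb}

\begin{proof}[Proof of Theorem~\ref{thm:umb}]
Put $W=\int_\Sigma\HH^2\dd\sigma-16\pi$, which is nonnegative by~\eqref{eq:var}. Since $\Sigma$ is connected, $\chi(\Sigma)\leq2$, and~\eqref{eq:gb} gives $W\leq2\int_\Sigma|\ho|^2\dd\sigma$. By~\eqref{eq:var},
\begin{align*}
\int_\Sigma\Big|\hh-\frac{\Hb}2\,g\Big|^2\dd\sigma&=\int_\Sigma|\ho|^2\dd\sigma+\frac12\int_\Sigma(\HH-\Hb)^2\dd\sigma\\
&\leq\int_\Sigma|\ho|^2\dd\sigma+3W\,\leq\,7\int_\Sigma|\ho|^2\dd\sigma\,.
\end{align*}

Assume now that $|\Sigma|=4\pi$ and $\Hb\geq0$. By~\eqref{eq:main} and the Cauchy--Schwarz inequality,
\[
-5W\,\leq\,4\pi\,(\Hb^2-4)\,\leq\,W\,.
\]
Since $\Hb\geq0$, we also have $(\Hb-2)^2\leq|\Hb^2-4|$. Therefore
\begin{align*}
\int_\Sigma|\hh-g|^2\dd\sigma&=\int_\Sigma\Big|\hh-\frac{\Hb}2\,g\Big|^2\dd\sigma+2\pi\,(\Hb-2)^2\\
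&\leq7\int_\Sigma|\ho|^2\dd\sigma+\frac52\,W\,\leq\,12\int_\Sigma|\ho|^2\dd\sigma\,.\qedhere
\end{align*}
\end{proof}

The lower bounds come from two nearly coincident spheres joined by a small catenoid. This degeneration is standard (see for instance~\cite{MR}; compare also the counterexamples in~\cite{Per}), and we claim no novelty for it. We give the details for completeness.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The inversion
\[
\iota(x)=\frac{2\,(x+e_3)}{|x+e_3|^2}-e_3
\]
is an involution. It maps the unit sphere, minus the point $-e_3$, onto the plane $\{x_3=0\}$, and it maps $e_3$ to the origin. Let $\rho$ be the distance from the $x_3$-axis. For small $\tau>0$, the images of the spheres $\{|x|=1\mp\tau\}$ meet the cylinder $\{\rho\leq3,\ |x_3|\leq1/2\}$ in two graphs $x_3=\pm\psi_\pm^\tau$. Here $\psi_\pm^\tau>0$, and $\psi_\pm^\tau\to0$ smoothly as $\tau\to0$.

Fix a smooth cut-off function $\zeta=\zeta(\rho)$ with values in $[0,1]$, equal to $1$ for $\rho\leq1$ and to $0$ for $\rho\geq3/2$. Over $\{\rho\leq2\}$, replace the two graphs by
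\[
x_3=\pm\Big(\zeta\,\tau\operatorname{arccosh}(\rho/\tau)+(1-\zeta)\,\psi^\tau_\pm\Big)\,,\qquad\tau\leq\rho\leq2\,.
\]
The new graphs meet only along the circle $\{\rho=\tau,\ x_3=0\}$, where they join smoothly as part of a catenoid. Applying $\iota$ to the resulting surface, we obtain a smooth embedded sphere $\Sigma_\tau$.

The measure $|\ho|^2\dd\sigma$ is invariant under inversions. It vanishes on the spherical pieces, its mass on the two transition annuli tends to zero, and its mass on the catenoidal piece tends to $8\pi$. Together with~\eqref{eq:gb}, this gives
\[
\int_{\Sigma_\tau}|\ho|^2\dd\sigma\to8\pi\,,\qquad\int_{\Sigma_\tau}\HH^2\dd\sigma\to32\pi\,.
\]

Outside any ball $B_\delta(e_3)$, the surfaces $\Sigma_\tau$ converge smoothly to two copies of the unit sphere, with opposite normals. Inside the ball, their area is $O(\delta^2)$ once $\tau$ is small, so $\int|\HH|\dd\sigma=O(\delta)$ there by the Cauchy--Schwarz inequality. Letting $\tau\to0$ and then $\delta\to0$, we find
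\[
|\Sigma_\tau|\to8\pi\,,\qquad\int_{\Sigma_\tau}\HH\dd\sigma\to0\,.
\]

Along this family, the left hand side of~\eqref{eq:main} tends to $0$ and the Willmore deficit tends to $16\pi$. So the constant in~\eqref{eq:main} is at least $1$. The left hand side of~\eqref{eq:seven} tends to $8\pi+16\pi=24\pi$, so the constant there is at least $3$. Finally, rescale to area $4\pi$ and orient so that $\Hb\geq0$. Then $\Hb\to0$, and the left hand side of~\eqref{eq:twelve} tends to $24\pi+8\pi=32\pi$. So the constant in~\eqref{eq:twelve} is at least $4$.
\end{proof}

\end{document}
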